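\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cond}[thm]{Condition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\dG}{\mathrm d\Gamma}
\newcommand{\pr}{\phi^{(\mathrm{ref})}}
\newcommand{\qr}{q^{(\mathrm{ref})}}
\newcommand{\mi}{{(\mathrm{micro})}}
\newcommand{\ma}{{(\mathrm{macro})}}
\newcommand{\tr}{\mathrm{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Sound Waves in an Interacting Bose Gas:\\ A Short Derivation of the Effective Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
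\maketitle

\begin{abstract}
A gas of $N$ bosons occupies a volume $\Lambda$ at density $\rho=N/\Lambda$ and interacts through a repulsive pair potential with coupling constant $1/\rho$. Deckert, Fr\"ohlich, Pickl and Pizzo showed that a localized excitation of the condensate follows a non-linear one-particle equation, with errors controlled by $\Lambda/\rho$. We give a short, self-contained proof under weaker assumptions on the initial data. The many-body part reduces to one variance bound for the particle density. The one-particle part reduces to one energy estimate and a computation of an overlap. Two of the original error bounds were stated without a term of order $\Lambda^{-1/2}$. We include this term and show that it is necessary.
\end{abstract}

\tableofcontents

\section{Introduction}

When each atom of a Bose gas interacts weakly with many others, the force on it is close to its average, and the many-body Schr\"odinger equation can be replaced by the Hartree equation. Rigorous versions of this statement begin with Hepp \cite{Hepp}. Rates of convergence were obtained with coherent states by Rodnianski and Schlein \cite{RS}, and by Pickl \cite{Pickl} through a count of the particles outside the condensate. In these works the size of the gas is comparable to the range of the interaction. To see sound waves one needs a gas that is much larger.

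\begin{rem}
We set Planck's constant and the atomic mass to one. The pair potential $U$ is fixed and thus defines the length scale. The parameters are the volume $\Lambda$ and the density $\rho$, and the number of atoms is $N=\rho\Lambda$.
\end{rem}

The gas is described by a symmetric wave function $\Psi_t\in L^2(\R^{3N})$ solving
\begin{equation}\label{eq:schroedinger}
i\partial_t\Psi_t=H\Psi_t,\qquad H:=-\frac12\sum_{j=1}^N\Delta_{x_j}+\frac1\rho\sum_{j<k}U(x_j-x_k).
\end{equation}
The spectrum in this scaling was studied in \cite{DN}. Deckert, Fr\"ohlich, Pickl and Pizzo \cite{DFPP} studied the dynamics of a nearly flat condensate carrying an excitation made of about $\rho$ atoms. Their main result, \cite[Theorems 1.4--1.6]{DFPP}, says that the Hartree approximation is accurate enough to resolve this excitation. Petrat, Pickl and Soffer \cite{PPS} improved one of the rates by a finer counting argument, relying on \cite{DFPP} for the $L^\infty$ bound on the Hartree solution. Later work treats a gas with an impurity \cite{LPS}, and the condensate on a torus when $\Lambda\to\infty$ before $\rho\to\infty$ \cite{FK,Ferretti}.

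The proof in \cite{DFPP} has two long parts. The first bounds the number of ``bad'' particles, those outside the Hartree state, by splitting the interaction into blocks and estimating each block separately. The second bounds the Hartree solution in $L^\infty$, uniformly in $\Lambda$. It uses an auxiliary problem on a torus, spatial cut-offs, $L^1$ norms of Fourier transforms and continuity arguments. We replace both parts.

For the first, we note that $H$ differs from the mean-field Hamiltonian by a constant plus a quadratic expression in the density fluctuations. A variance bound controls the absolute value of this expression, so no block has to be computed. For the second, the variance bound needs only local averages of the Hartree density. An $L^2$ estimate therefore suffices, and we obtain it from a relative energy directly on $\R^3$.

No result of \cite{DFPP} or \cite{PPS} is used, but several ideas are borrowed. The counting method is that of \cite{Pickl}. The truncated weight $m$ and the comparison function $\Phi_t$ below come from \cite{DFPP}. Completing the square in the density is standard for ground states, see \cite{GS}. The band structure of $H$ in the number of bad particles is exploited in \cite{LNSS}, and an operator form of Pickl's argument at fixed volume is given in \cite{BG}. Our energy estimate is closest to de Laire's work \cite{deLaire} on $H^1$ perturbations of a non-vanishing background; a multiple of an $L^2$ norm is also added to the energy in \cite{KOPV}. To allow perturbations bounded only in $L^2$, we split off a linearly evolving rough part, in the spirit of \cite{Bourgain}, and use Glaeser's inequality \cite{Glaeser}.

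\paragraph{Outline:} Section~\ref{sec:notation} fixes the notation, Section~\ref{sec:results} states the theorems and compares them with those of \cite{DFPP}, and Section~\ref{sec:proofs} contains all proofs.

\subsection{Notation}\label{sec:notation}

\begin{enumerate}
\item $\|\cdot\|_p$ is the $L^p$ norm, and scalar products are antilinear in the first argument. $\|\cdot\|_\tr$ is the trace norm, which dominates the operator norm.
\item For functions on $\R^3$ we set $\|f\|_X:=\|f\|_\infty+\|\nabla f\|_4+\frac12\|\Delta f\|_2$.
\item For a one-particle operator $b$, we write $b^{(j)}$ for $b$ acting on $x_j$, and $\dG(b):=\sum_jb^{(j)}$. The usual creation and annihilation operators $a^*,a$ satisfy $[a(\xi),a^*(\chi)]=\langle\xi,\chi\rangle$ and $a^*(\chi)a(\xi)=\dG(|\chi\rangle\langle\xi|)$. Many-body operators act on symmetric wave functions.
\item $C$ denotes a constant and $C(t)$ a continuous non-decreasing function. They depend only on $U$ and on the constant $C_0$ in \eqref{eq:data}, and in particular not on $\Lambda$ or $\rho$.
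\end{enumerate}

\subsection{Main Results}\label{sec:results}

Throughout, $U\in\mathcal C_c^\infty(\R^3)$ is even and non-negative, and the following condition holds.

\begin{cond}\label{cond}
The initial state is $\Psi_0=(\Lambda^{-1/2}\varphi_0)^{\otimes N}$, where $\varphi_0=\pr_0+\epsilon_0$ and $\|\varphi_0\|_2^2=\Lambda$. The reference state $\pr_0$ and the excitation $\epsilon_0$ belong to $\mathcal C_c^\infty(\R^3)$ and satisfy
\begin{equation}\label{eq:data}
\|\pr_0\|_X+\|\epsilon_0\|_2\le C_0 .
\end{equation}
The volume satisfies $\Lambda\ge\max\{1,4C_0^2\}$.
\end{cond}

For large $\Lambda$ this follows from \cite[Condition 1.2]{DFPP}. Indeed, that condition bounds $\|\pr_0\|_\infty$, $\|\Delta\pr_0\|_2$ and $\|\epsilon_0\|_2$, and gives $\|\nabla\pr_0\|_4^2\le\|\nabla\pr_0\|_\infty\|\nabla\pr_0\|_2\le C\Lambda^{-1/6}$. Its requirements on supports, flatness and Fourier transforms are not needed here.

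Let $\varphi_t$ and $\pr_t$ be the solutions of the Hartree equation
\begin{equation}\label{eq:hartree}
i\partial_t\psi_t=h[\psi_t]\psi_t,\qquad h[\psi]:=-\tfrac12\Delta+U*|\psi|^2,
\end{equation}
with initial values $\varphi_0$ and $\pr_0$. The excitation $\epsilon_t:=\varphi_t-\pr_t$ then solves
\[
i\partial_t\epsilon_t=h[\pr_t]\epsilon_t+\Big(U*\big(|\epsilon_t|^2+2\Re\,\overline{\epsilon_t}\,\pr_t\big)\Big)\big(\pr_t+\epsilon_t\big).
\]
In \cite{DFPP} both $\pr_t$ and $\epsilon_t$ carry an extra phase $e^{i\|U\|_1t}$, which drops out of the theorems.

We use the standard fact that, for data in $\mathcal C_c^\infty$, equation \eqref{eq:hartree} and the linear equation $i\partial_tu_t=h[\varphi_t]u_t$ have unique global solutions, which are $\mathcal C^1$ in time with values in every Sobolev space $H^k$ and conserve the $L^2$ norm. (All derivatives of $U*|\psi|^2$ are bounded by multiples of $\|\psi\|_2^2$, so Duhamel's formula applies.) This justifies the differentiations below.

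\begin{defn}
Let $q_t$ and $\qr_t$ be the projectors onto the orthogonal complements of $\varphi_t$ and $\pr_t$. The number of bad particles is $\cN_t:=\dG(q_t)$, and $P_{k,t}$ is its spectral projector for the eigenvalue $k\in\{0,\dots,N\}$. We set
\[
\widetilde\Psi_t:=\sum_{0\le k\le\rho}P_{k,t}\Psi_t,\qquad
\gamma_t[\Theta]:=\Lambda\,\qr_t\big(\operatorname{Tr}_{x_2,\dots,x_N}|\Theta\rangle\langle\Theta|\big)\qr_t,
\]
and
\[
\rho_t^\mi:=\gamma_t[\Psi_t],\qquad\widetilde\rho_t^{\,\mi}:=\gamma_t[\widetilde\Psi_t],\qquad\rho_t^\ma:=|\epsilon_t\rangle\langle\epsilon_t|.
\]
\end{defn}

The microscopic density matrices see only the part $\epsilon_t^\perp:=\qr_t\epsilon_t$ of the excitation. The remaining part will be bounded in terms of
\[
\kappa:=(1+\|\epsilon_0\|_1)\,\Lambda^{-1/2}.
\]
For a bounded excitation with support independent of $\Lambda$, which is the setting of \cite{DFPP}, $\kappa$ is of order $\Lambda^{-1/2}$. The first theorem compares the two descriptions of the excitation.

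\begin{thm}\label{thm:full}
For all $t\ge0$,
\[
\big\|\rho_t^\mi-\rho_t^\ma\big\|_\tr\le C(t)\Big(\frac{\Lambda^{3/2}}{\rho^{1/2}}+\kappa\Big).
\]
\end{thm}

The second bounds the probability of finding more than $\rho$ bad particles.

\begin{thm}\label{thm:prob}
For all $t\ge0$,
\[
\|\Psi_t-\widetilde\Psi_t\|_2^2\le C(t)\frac\Lambda\rho .
\]
\end{thm}

The third gives a better rate once this event is discarded.

\begin{thm}\label{thm:typical}
For all $t\ge0$,
\[
\big\|\widetilde\rho_t^{\,\mi}-\rho_t^\ma\big\|_\tr\le C(t)\Big(\frac{\Lambda^{1/2}}{\rho^{1/2}}+\kappa\Big).
\]
\end{thm}

\begin{rem}[The term $\kappa$]\label{rem:kappa}
Theorems 1.4 and 1.6 of \cite{DFPP} are stated in the operator norm and without $\kappa$. A term of order $\Lambda^{-1/2}$ does occur in their proof and is dropped in the last step; it is present in the version given in \cite[Section 2.3]{PPS}. It cannot be omitted. At $t=0$ both microscopic density matrices equal $|\epsilon_0^\perp\rangle\langle\epsilon_0^\perp|$, which annihilates $\pr_0$. Their distance from $\rho_0^\ma$ in operator norm is therefore at least
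\[
\|\epsilon_0\|_2\,|\langle\pr_0,\epsilon_0\rangle|\big/\|\pr_0\|_2 .
\]
If $\epsilon_0\ge0$ and $\pr_0=1$ on its support, this is at least $\|\epsilon_0\|_2\|\epsilon_0\|_1\Lambda^{-1/2}$, however large $\rho$ is. For a fixed non-zero excitation of this kind, the two bounds without $\kappa$ can thus hold only if $\rho=O(\Lambda^4)$ and $\rho=O(\Lambda^2)$, respectively. In exactly these ranges $\Lambda^{-1/2}$ is absorbed by the first term, and we recover the bounds as printed in \cite{DFPP}.
\end{rem}

\begin{rem}
The proofs give somewhat more. (i) If $\rho_t^\ma$ is replaced by $|\epsilon_t^\perp\rangle\langle\epsilon_t^\perp|$, Theorems~\ref{thm:full} and~\ref{thm:typical} hold without $\kappa$ for all $\rho$. (ii) The product form of $\Psi_0$ enters the three theorems only through $\langle\Psi_0,\min\{\cN_0,\rho\}\Psi_0\rangle\le C\Lambda$. (iii) For product states and $\rho\ge C(t)\Lambda$, one may replace $\Lambda^{3/2}$ by $\Lambda^{1/2}$ in Theorem~\ref{thm:full}; see Remark~\ref{rem:exp}. This is the rate obtained in \cite{PPS} for $\Lambda\le C\rho^{1-\varepsilon}$.
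\end{rem}

\section{Proofs}\label{sec:proofs}

Fix $T>0$ and let $0\le t\le T$. We write $A\lesssim B$ if $A\le CB$ with a constant that may also depend on $T$, and use $O(1)$ in the same sense. Since $T$ is arbitrary, it suffices to prove the theorems in this form. The index $t$ is often omitted. We need three facts about the Hartree equation:
\begin{align}
\big\||f|*|\varphi_t|^2\big\|_\infty&\lesssim\|f\|_1+\|f\|_\infty\qquad\text{for all }f\in L^1\cap L^\infty,\label{eq:P1}\\
\|\epsilon_t\|_2&\lesssim1,\label{eq:P2}\\
|\langle\pr_t,\epsilon_t\rangle|&\lesssim1+\|\epsilon_0\|_1.\label{eq:P3}
\end{align}
The argument has three steps.
\begin{itemize}
\item Section~\ref{sec:bad} bounds the number of bad particles, given \eqref{eq:P1}.
\item Section~\ref{sec:main} deduces the theorems, given \eqref{eq:P2} and \eqref{eq:P3}.
\item Section~\ref{sec:propagation} proves \eqref{eq:P1}--\eqref{eq:P3}, independently of the other two.
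\end{itemize}

\subsection{Counting the ``bad'' particles}\label{sec:bad}

For a real function $f\in L^1\cap L^\infty$ and $z\in\R^3$, the multiplication operator
\[
D_f(z):=\sum_{j=1}^Nf(z-x_j)-\rho\,(f*|\varphi|^2)(z)
\]
measures the deviation of the density near $z$ from its mean-field value.

\begin{lem}\label{lem:variance}
With a constant depending also on $f$,
\[
\int D_f(z)^2\,dz\lesssim\rho\Lambda+\rho\,\cN+\cN^2 .
\]
\end{lem}

\begin{proof}
Put $\chi:=\Lambda^{-1/2}\varphi$, $f_z:=f(z-\cdot)$ and $c_z:=\langle\chi,f_z\chi\rangle=(f*|\chi|^2)(z)$. Then $D_f(z)=\dG(f_z-c_z)$. Inserting $1=|\chi\rangle\langle\chi|+q$ on both sides of $f_z-c_z$ gives
\[
D_f(z)=A_z+A_z^*+\dG(b_z),
\]
where $A_z:=a^*(\chi)a(\xi_z)$, $\xi_z:=qf_z\chi$ and $b_z:=q(f_z-c_z)q$. Hence
\[
D_f(z)^2\le3\big(A_z^*A_z+A_zA_z^*+\dG(b_z)^2\big).
\]

Since $\xi_z\perp\chi$ and there are $N$ particles, the commutation relations give
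\[
A_z^*A_z+A_zA_z^*\le N\|\xi_z\|_2^2+2N\,\dG\big(|\xi_z\rangle\langle\xi_z|\big).
\]
The integral of the first term is at most $\rho\Lambda\|f\|_2^2$. The integral of the second is $\lesssim\rho\,\cN$, because for every $\psi\in L^2(\R^3)$ the Cauchy--Schwarz inequality and \eqref{eq:P1} yield
\[
N\int|\langle\xi_z,\psi\rangle|^2dz=\rho\,\|f*(\overline\varphi\,q\psi)\|_2^2\le\rho\int\big(|f|*|\varphi|^2\big)\big(|f|*|q\psi|^2\big)\lesssim\rho\,\|q\psi\|_2^2 .
\]

Finally, every self-adjoint $b=qbq$ satisfies Lagrange's identity
\[
\cN\,\dG(b^2)-\dG(b)^2=\sum_{j<k}\big(b^{(j)}q^{(k)}-q^{(j)}b^{(k)}\big)^2\ge0 .
\]
Since $\|f*|\chi|^2\|_2\le\|f\|_2$, we have $\int b_z^2\,dz\le q\big(\int(f_z-c_z)^2dz\big)q\le4\|f\|_2^2\,q$. As $\cN$ commutes with $\dG(b_z^2)$, it follows that $\int\dG(b_z)^2dz\le4\|f\|_2^2\,\cN^2$.
\end{proof}

We write $\langle\,\cdot\,\rangle_t$ for the expectation in $\Psi_t$, and use the weight $m(k):=\min\{k,\rho\}$.

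\begin{lem}\label{lem:count}
We have $\langle m(\cN)\rangle_t\lesssim\Lambda$.
\end{lem}

\begin{proof}
We may assume $\rho\ge1$, since otherwise $m\le1\le\Lambda$. The function $g(x):=e^{-|x|}/8\pi$ is the fundamental solution of $(1-\Delta)^2$, so $U=f*g$ with $f:=(1-\Delta)^2U$. Both factors are real, even and in $L^1\cap L^\infty$. Multiplying out, we find
\[
R:=\frac1{2\rho}\int D_f(z)D_g(z)\,dz=\frac1{2\rho}\sum_{j,k}U(x_j-x_k)-\sum_j(U*|\varphi|^2)(x_j)+\frac\rho2\big\langle|\varphi|^2,U*|\varphi|^2\big\rangle .
\]
Thus $R$ differs from $H-\dG(h[\varphi])$ by a real number. It is a multiplication operator, so the pointwise bound $2|D_fD_g|\le D_f^2+D_g^2$ and Lemma~\ref{lem:variance} give
\begin{equation}\label{eq:R}
|R|\lesssim\Lambda+\cN+\cN^2/\rho .
\end{equation}
Each term of $R$ acts on at most two particles, so $P_kRP_l=0$ for $|k-l|>2$.

Let $\mu$ be any real weight and put $\Psi^k:=P_k\Psi$. The Hartree equation gives $i\partial_tq=[h[\varphi],q]$, and hence $i\partial_tP_k=[\dG(h[\varphi]),P_k]$. Therefore
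\[
\frac d{dt}\langle\mu(\cN)\rangle_t=i\big\langle[R,\mu(\cN)]\big\rangle_t=i\sum_{|k-l|\le2}\big(\mu(l)-\mu(k)\big)\langle\Psi^k,R\Psi^l\rangle .
\]
Using $2|\langle\Psi^k,R\Psi^l\rangle|\le\langle\Psi^k,|R|\Psi^k\rangle+\langle\Psi^l,|R|\Psi^l\rangle$ and \eqref{eq:R}, we obtain
\begin{equation}\label{eq:weight}
\frac d{dt}\langle\mu(\cN)\rangle_t\lesssim\sum_k\Big(\max_{|l-k|\le2}|\mu(l)-\mu(k)|\Big)\Big(\Lambda+k+\frac{k^2}\rho\Big)\|\Psi^k\|_2^2 .
\end{equation}
For $\mu=m$ the maximum is at most $2$, and it vanishes unless $k<\rho+2\le3\rho$. For such $k$ we have $k+k^2/\rho\le4k\le12\,m(k)$. Hence
\[
\frac d{dt}\langle m(\cN)\rangle_t\lesssim\Lambda+\langle m(\cN)\rangle_t .
\]
Since $\langle m(\cN)\rangle_0=0$, Gr\"onwall's lemma finishes the proof.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:full}, \ref{thm:prob} and~\ref{thm:typical}}\label{sec:main}

Put $\alpha:=\rho^{-1}\langle m(\cN)\rangle_t$. Then $\alpha\le1$, and $\alpha\lesssim\Lambda/\rho$ by Lemma~\ref{lem:count}.

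\begin{proof}[Proof of Theorem~\ref{thm:prob}]
Separating $k>\rho$ from $k\le\rho$ gives
\begin{equation}\label{eq:alpha}
\alpha=\|\Psi-\widetilde\Psi\|_2^2+\rho^{-1}\langle\widetilde\Psi,\cN\widetilde\Psi\rangle,
\end{equation}
and the second term is non-negative.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:typical} and~\ref{thm:full}]
Let $\Theta$ be symmetric with $\|\Theta\|_2\le1$, and put
\[
\delta^2:=\rho^{-1}\langle\Theta,\cN\Theta\rangle=\Lambda\|q^{(1)}\Theta\|_2^2 .
\]
Decomposing in the first variable, we have $\Lambda^{1/2}\Theta=\varphi\otimes\Xi+\Lambda^{1/2}q^{(1)}\Theta$, where $\|\Xi\|_2^2=\|\Theta\|_2^2-\delta^2/\Lambda$. Applying $\qr$ in the first variable turns this into $\epsilon^\perp\otimes\Xi$ plus a vector of norm at most $\delta$. The partial trace does not increase the trace norm, so by \eqref{eq:P2}
\begin{equation}\label{eq:gamma}
\big\|\gamma[\Theta]-|\epsilon^\perp\rangle\langle\epsilon^\perp|\big\|_\tr\le(1-\|\Xi\|_2^2)\|\epsilon\|_2^2+2\delta\|\epsilon\|_2+\delta^2\lesssim(1-\|\Theta\|_2^2)+\delta+\delta^2 .
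\end{equation}
For $\Theta=\widetilde\Psi$, identity \eqref{eq:alpha} reads $(1-\|\Theta\|_2^2)+\delta^2=\alpha$. The right side of \eqref{eq:gamma} is then at most $2\sqrt\alpha\lesssim\Lambda^{1/2}\rho^{-1/2}$. For $\Theta=\Psi$, the inequality $k\le\Lambda\,m(k)$, valid for $0\le k\le N$, gives $\delta^2\le\Lambda\alpha$. The right side is then at most $2\Lambda\sqrt\alpha\lesssim\Lambda^{3/2}\rho^{-1/2}$.

It remains to replace $\epsilon^\perp$ by $\epsilon$. We have $\|\pr_t\|_2=\|\pr_0\|_2\ge\Lambda^{1/2}-C_0\ge\frac12\Lambda^{1/2}$, so \eqref{eq:P2} and \eqref{eq:P3} give
\[
\big\||\epsilon\rangle\langle\epsilon|-|\epsilon^\perp\rangle\langle\epsilon^\perp|\big\|_\tr\le2\|\epsilon\|_2\,\|\epsilon-\epsilon^\perp\|_2=2\|\epsilon\|_2\frac{|\langle\pr,\epsilon\rangle|}{\|\pr\|_2}\lesssim\kappa .\qedhere
\]
\end{proof}

\begin{rem}\label{rem:exp}
The following refinement is not needed for the theorems; for exponential bounds at fixed volume see \cite{GRD}. Let $\rho\ge1$ and $\mu_t:=e^{\lambda_tm}$ with $0<\lambda_t\le1$. The maximum in \eqref{eq:weight} is now at most $2e^2\lambda_t\mu_t(k)$, and it again vanishes for $k\ge\rho+2$. So there is a constant $L>0$, independent of $\lambda_t$, with
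\[
\frac d{dt}\langle\mu_t(\cN)\rangle_t\le\Big\langle\Big(\dot\lambda_t\,m(\cN)+L\lambda_t\big(\Lambda+m(\cN)\big)\Big)\mu_t(\cN)\Big\rangle_t .
\]
For $\lambda_t=e^{-Lt}$ the right side equals $-\dot\lambda_t\Lambda\langle\mu_t(\cN)\rangle_t$. Hence $\langle\mu_t(\cN)\rangle_t\le e^\Lambda$, and so $\|\Psi-\widetilde\Psi\|_2^2\le e^{\Lambda-\lambda_t\rho}$. If $\rho\ge2e^{LT}\Lambda$, then for $\Theta=\Psi$ we get $\delta^2\le\alpha+\Lambda e^{-\lambda_t\rho/2}\lesssim\Lambda/\rho$. Now \eqref{eq:gamma} gives Theorem~\ref{thm:full} with $\Lambda^{1/2}$ in place of $\Lambda^{3/2}$.
\end{rem}

\subsection{Propagation Estimates}\label{sec:propagation}

We compare both Hartree solutions with the function obtained by dropping the Laplacian,
\[
\Phi_t:=e^{-itW}\pr_0,\qquad W:=U*|\pr_0|^2=U*|\Phi_t|^2 .
\]
The Leibniz rule and H\"older's inequality give $\|fg\|_X\le\|f\|_X\|g\|_X$. Hence $\|W\|_X\le\|U\|_1C_0^2$ and, by the exponential series, $\|\Phi_t\|_X\le e^{t\|W\|_X}C_0$. Also $\|\nabla W\|_\infty\le\|\nabla U\|_1C_0^2$. Thus
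\begin{equation}\label{eq:Phi}
\|W\|_X+\|\nabla W\|_\infty+\|\Phi_t\|_X\lesssim1 .
\end{equation}
Young's inequality, with all derivatives placed on $U$, gives
\begin{equation}\label{eq:young}
\|U*\sigma\|_2+\|U*\sigma\|_X+\|\nabla U*\sigma\|_\infty\lesssim\min\{\|\sigma\|_1,\|\sigma\|_2\}.
\end{equation}

\subsubsection{Estimates for $\varphi_t$ and $\pr_t$}

\begin{lem}\label{lem:energy}
We have $\|\varphi_t-\Phi_t\|_2\lesssim1$ and $\|\pr_t-\Phi_t\|_2\lesssim1$.
\end{lem}

This implies \eqref{eq:P2} by the triangle inequality. It also implies \eqref{eq:P1}, since
\[
\big\||f|*|\varphi|^2\big\|_\infty\le2\|f\|_1\|\Phi\|_\infty^2+2\|f\|_\infty\|\varphi-\Phi\|_2^2 .
\]

\begin{proof}
We shall not use the normalization of $\varphi_0$, so the second bound is the case $\epsilon_0=0$ of the first.

No bound on the kinetic energy of $\epsilon_0$ is assumed, so we first split this part off. Write $\varphi=u+w$, where $u$ and $w$ solve the linear equation with Hamiltonian $h[\varphi_t]$ and initial values $\pr_0$ and $\epsilon_0$. Then $\|w\|_2=\|\epsilon_0\|_2\le C_0$, and it remains to bound $v:=u-\Phi$, which vanishes at $t=0$. Define
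\begin{align*}
\eta&:=|u|^2-|\Phi|^2=|v|^2+2\Re\,\overline\Phi v,\\
B&:=U*\big(|\varphi|^2-|u|^2\big)=U*\big(|w|^2+2\Re\,\overline\Phi w+2\Re\,\overline vw\big),
\end{align*}
and $G:=W+B$, so that $h[\varphi]=-\frac12\Delta+U*\eta+G$. We shall control
\[
S:=1+\|v\|_2^2+\|\nabla v\|_2^2+Q,\qquad Q:=\big\langle|v|^2,U*|v|^2\big\rangle\ge0,
\]
by means of the relative energy
\[
E:=\tfrac12\|\nabla u\|_2^2-\tfrac12\|\nabla\Phi\|_2^2+\tfrac12\langle\eta,U*\eta\rangle .
\]

\noindent\textsc{Three inequalities.} We claim that
\begin{equation}\label{eq:three}
\|B\|_2+\|G\|_X\lesssim1+\|v\|_2,\qquad\big\langle|v|,U*|v|^2\big\rangle\lesssim\|v\|_2\,Q^{1/2},\qquad\|v\nabla G\|_2^2\lesssim S .
\end{equation}
The first follows from \eqref{eq:Phi} and \eqref{eq:young}. The second is the Cauchy--Schwarz inequality for the functions $|v(y)|$ and $|v(x)v(y)|$ and the positive measure $U(x-y)\,dx\,dy$. For the third, Taylor's formula gives $0\le U(x+y)\le U(x)+y\cdot\nabla U(x)+C|y|^2$. Minimizing over $y$ yields Glaeser's inequality $|\nabla U|^2\le4CU$. Consequently
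\[
|\nabla U*(\overline vw)|^2\le\|w\|_2^2\;\big(|\nabla U|^2*|v|^2\big)\lesssim U*|v|^2 .
\]
The other terms of $\nabla G$ are bounded, by \eqref{eq:Phi} and \eqref{eq:young}. So $|\nabla G|^2\lesssim1+U*|v|^2$, and integration against $|v|^2$ proves the third inequality.

\medskip
\noindent\textsc{Lower bound.} The kinetic part of $E$ equals $\frac12\|\nabla v\|_2^2-\Re\langle\Delta\Phi,v\rangle$. Expanding $\eta$ in the potential part and using \eqref{eq:Phi} and the second inequality in \eqref{eq:three}, we find
\[
\big|E-\tfrac12\|\nabla v\|_2^2-\tfrac12Q\big|\lesssim\|v\|_2\big(1+\|v\|_2+Q^{1/2}\big).
\]
Hence there is a constant $K>0$, depending only on $U$, $C_0$ and $T$, such that
\[
F:=E+K\big(1+\|v\|_2^2\big)\ge S/4 .
\]

\noindent\textsc{Time derivative.} We have $i\partial_tv=h[\varphi]v+(-\frac12\Delta+B+U*\eta)\Phi$. By \eqref{eq:Phi} and \eqref{eq:three},
\[
\frac d{dt}\|v\|_2^2=2\Im\big\langle v,(-\tfrac12\Delta+B+U*\eta)\Phi\big\rangle\lesssim\|v\|_2\big(1+\|v\|_2+Q^{1/2}\big)\lesssim S .
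\]
Next, $\partial_t\eta=\partial_t|u|^2$ and $(-\frac12\Delta+U*\eta)u=i\partial_tu-Gu$. Therefore
\begin{align*}
\frac{dE}{dt}&=2\Re\langle i\partial_tu-Gu,\partial_tu\rangle+\Re\langle\partial_t\Phi,\Delta\Phi\rangle\\
&=\Im\langle Gu,\Delta u\rangle-\Im\langle W\Phi,\Delta\Phi\rangle\\
&=\Im\Big(\langle B\Phi+Gv,\Delta\Phi\rangle+\langle\Delta(G\Phi),v\rangle-\langle v\nabla G,\nabla v\rangle\Big).
\end{align*}
In the last step we inserted $u=\Phi+v$, integrated by parts, and dropped the real number $\langle G\nabla v,\nabla v\rangle$. Since $\|\Delta(G\Phi)\|_2\le2\|G\|_X\|\Phi\|_X$, the first two terms are $\lesssim(1+\|v\|_2)^2$ by \eqref{eq:Phi} and \eqref{eq:three}. The third is $\lesssim S$ by \eqref{eq:three}.

Altogether $dF/dt\lesssim S\le4F$, and $F=K$ at $t=0$. Gr\"onwall's lemma gives $\|v\|_2^2\le4F\lesssim1$.
\end{proof}

\subsubsection{Estimate for the overlap of $\epsilon_t$ with $\pr_t$}

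\begin{lem}
The bound \eqref{eq:P3} holds.
\end{lem}

\begin{proof}
For $\psi\in\{\varphi,\pr\}$ put
\[
\sigma_\psi:=|\psi|^2-|\Phi|^2=2\Re\,\overline\Phi(\psi-\Phi)+|\psi-\Phi|^2,\qquad V_\psi:=U*\sigma_\psi,
\]
so that $h[\psi]=-\frac12\Delta+W+V_\psi$. By Lemma~\ref{lem:energy} and \eqref{eq:young}, $\|V_\psi\|_2+\|V_\psi\|_\infty\lesssim1$. Replacing $\pr$ and $\varphi$ by $\Phi$ in $\langle\pr,V_\psi\varphi\rangle$ therefore costs $O(1)$. Since $\|\pr\|_2$ is conserved and $U$ is even,
\begin{equation}\label{eq:overlap}
\begin{aligned}
i\frac d{dt}\langle\pr,\epsilon\rangle=\big\langle\pr,(V_\varphi-V_{\pr})\varphi\big\rangle&=\int W\,(\sigma_\varphi-\sigma_{\pr})+O(1)\\
&=2\Re\langle W\Phi,\epsilon\rangle+O(1).
\end{aligned}
\end{equation}
To bound the right side we differentiate once more. As $\langle W\Phi,V_\psi\Phi\rangle$ is real,
\begin{align*}
\frac d{dt}\Re\langle W\Phi,\psi\rangle&=\Im\big\langle W\Phi,(-\tfrac12\Delta+V_\psi)\psi\big\rangle\\
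&=-\tfrac12\Im\langle\Delta(W\Phi),\psi\rangle+\Im\langle W\Phi,V_\psi(\psi-\Phi)\rangle .
\end{align*}
The last term is at most $\|W\Phi\|_\infty\|V_\psi\|_2\|\psi-\Phi\|_2\lesssim1$ in modulus. Subtracting the identities for the two choices of $\psi$, and using \eqref{eq:Phi} and \eqref{eq:P2}, we get
\[
\Big|\frac d{dt}\Re\langle W\Phi,\epsilon\rangle\Big|\lesssim\|W\Phi\|_X\|\epsilon\|_2+1\lesssim1 .
\]
At $t=0$ both $|\langle W\Phi,\epsilon\rangle|$ and $|\langle\pr,\epsilon\rangle|$ are $\lesssim\|\epsilon_0\|_1$. Integrating the last estimate and then \eqref{eq:overlap} proves \eqref{eq:P3}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG} I.~Ben Porat and F.~Golse. Pickl's proof of the quantum mean-field limit and quantum Klimontovich solutions. arXiv:2203.13373.

\bibitem{Bourgain} J.~Bourgain. Refinements of Strichartz' inequality and applications to 2D-NLS with critical nonlinearity. \emph{Int. Math. Res. Not.} (1998), 253--283.

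\bibitem{DFPP} D.-A.~Deckert, J.~Fr\"ohlich, P.~Pickl and A.~Pizzo. Dynamics of sound waves in an interacting Bose gas. \emph{Adv. Math.} 293 (2016), 275--323. Statements are quoted from arXiv:1406.1590.

\bibitem{deLaire} A.~de Laire. Global well-posedness for a nonlocal Gross--Pitaevskii equation with non-zero condition at infinity. \emph{Comm. Partial Differential Equations} 35 (2010), 2021--2058.

\bibitem{DN} J.~Derezi\'nski and M.~Napi\'orkowski. Excitation spectrum of interacting bosons in the mean-field infinite-volume limit. \emph{Ann. Henri Poincar\'e} 15 (2014), 2409--2439.

\bibitem{Ferretti} D.~Ferretti. Locally uniform-in-time control for the effective dynamics of weakly interacting bosons in the iterated high-density thermodynamic limit. arXiv:2612.11427.

\bibitem{FK} D.~Ferretti and K.~Koskinen. Effective dynamics for weakly interacting bosons in an iterated high-density thermodynamic limit. arXiv:2510.00839.

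\bibitem{GRD} M.~G.~Ginzburg, S.~Rademacher and G.~De Palma. Exponential concentration of fluctuations in mean-field boson dynamics. arXiv:2602.16658.

\bibitem{Glaeser} G.~Glaeser. Racine carr\'ee d'une fonction diff\'erentiable. \emph{Ann. Inst. Fourier} 13 (1963), 203--210.

\bibitem{GS} P.~Grech and R.~Seiringer. The excitation spectrum for weakly interacting bosons in a trap. \emph{Comm. Math. Phys.} 322 (2013), 559--591.

\bibitem{Hepp} K.~Hepp. The classical limit for quantum mechanical correlation functions. \emph{Comm. Math. Phys.} 35 (1974), 265--277.

\bibitem{KOPV} R.~Killip, T.~Oh, O.~Pocovnicu and M.~Visan. Global well-posedness of the Gross--Pitaevskii and cubic-quintic nonlinear Schr\"odinger equations with non-vanishing boundary conditions. \emph{Math. Res. Lett.} 19 (2012), 969--986.

\bibitem{LPS} J.~Lampart, P.~Pickl and S.~Spruck. Effective dynamics for the Bose polaron in the large-volume mean-field limit. arXiv:2604.11976.

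\bibitem{LNSS} M.~Lewin, P.~T.~Nam, S.~Serfaty and J.~P.~Solovej. Bogoliubov spectrum of interacting Bose gases. \emph{Comm. Pure Appl. Math.} 68 (2015), 413--471.

\bibitem{PPS} S.~Petrat, P.~Pickl and A.~Soffer. Derivation of the Bogoliubov time evolution for a large volume mean-field limit. \emph{Ann. Henri Poincar\'e} 21 (2020), 461--498.

\bibitem{Pickl} P.~Pickl. A simple derivation of mean field limits for quantum systems. \emph{Lett. Math. Phys.} 97 (2011), 151--164.

\bibitem{RS} I.~Rodnianski and B.~Schlein. Quantum fluctuations and rate of convergence towards mean field dynamics. \emph{Comm. Math. Phys.} 291 (2009), 31--61.

\end{thebibliography}

\end{document}
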